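\documentclass[11pt]{amsart}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Sharp typical structure of hereditary matroid properties]{Sharp typical structure of hereditary properties of matroids over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Forb}{Forb}

\begin{document}

\begin{abstract}
We determine the scale up to which a typical binary or ternary matroid in a hereditary property is described by the core of that property, and we prove a power saving for the entropy of thin properties. This settles two problems of Grosser, Hatami, Nelson and Norin~\cite{GHNN}. We also extend their typical structure theorem to every finite field.
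\end{abstract}
\maketitle

\section{Introduction}

A typical graph in a hereditary class is often much simpler than an arbitrary one. Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} showed that almost all triangle-free graphs are bipartite. For a general hereditary class, Alekseev~\cite{Ale} and Bollob\'as and Thomason~\cite{BT} found the leading term of the entropy, and Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} described the typical structure and obtained a power saving in the error term. Grosser, Hatami, Nelson and Norin~\cite{GHNN} used higher order Fourier analysis to develop a parallel theory for binary matroids. We sharpen their results and remove the restriction on the field.

Fix a prime power $q$. A \emph{projective space} $V$ is the set of \emph{points}, that is, one-dimensional subspaces, of a finite $\F_q$-vector space $\wh V$. As in~\cite{GHNN}, we set $\dim(V)=\dim(\wh V)$. Thus $PG(n-1,q)$ has dimension $n$ and $v_n=(q^n-1)/(q-1)$ points. A \emph{matroid} is a function $M:V(M)\to\{0,1\}$ on a projective space, and $\dim(M)=\dim(V(M))$. Its \emph{support} is $M^{-1}(1)$, and $|M|$ is the size of the support. The \emph{restriction} of $M$ to a subspace $W$ is denoted by $M[W]$, and $M$ is an \emph{extension} of $M[W]$.

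A \emph{property} is a class of matroids closed under linear isomorphisms. It is \emph{hereditary} if it is closed under restrictions, and \emph{non-trivial} if it has members of arbitrarily large dimension and omits some matroid. We write $\cP^n$ for the set of members of $\cP$ on $PG(n-1,q)$, and $h(n,\cP)=\log|\cP^n|$ for the \emph{entropy}. Logarithms without a subscript are binary. A statement holds for \emph{almost every} (respectively, \emph{almost no}) $M\in\cP^n$ if the proportion of $\cP^n$ satisfying it tends to one (respectively, zero) as $n\to\infty$.

\subsection*{Grosser-Hatami-Nelson-Norin theorem}
Let $\Ext^k(\cT)$ consist of the matroids $M$ such that $M[W]\in\cT$ for some subspace $W$ of codimension at most $k$. For $i\in\{0,1\}$, let $\mc{M}(k,i)$ consist of the matroids that are identically $i$ on some such subspace.

\begin{definition}
Let $\cP$ be a non-trivial hereditary property. Its \emph{critical number} $\chi_c(\cP)$ is the largest $k\ge0$ such that $\cP$ contains $\mc{M}(k,0)$ or $\mc{M}(k,1)$, and $\cP$ is \emph{thin} if $\chi_c(\cP)=0$. The \emph{core} $\Core^k(\cP)$ consists of the matroids $N$ all of whose extensions of dimension at most $\dim(N)+k$ lie in $\cP$.
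\end{definition}

The critical number exists by Theorem~\ref{t:ramsey} below. The core is hereditary, and it is the largest property $\cT$ with $\Ext^k(\cT)\subseteq\cP$.

For a hereditary property $\cT$ and a real number $r$, let $\Loc_r(\cT)$ consist of the matroids all of whose restrictions of dimension at most $r$ lie in $\cT$. These classes decrease to $\cT$ as $r$ grows. We call $\cT$ \emph{locally characterized} if $\cT=\Loc_r(\cT)$ for some $r$.

\begin{thm}[{\cite[Theorems 1.7, 1.8 and 1.10]{GHNN}}]\label{t:GHNN}
Let $q=2$, and let $\cP$ be a non-trivial hereditary property with $\chi_c(\cP)=k$.
\begin{itemize}
\item[(a)] $\cP$ is thin if and only if $h(n,\cP)=o(2^n)$.
\item[(b)] For some thin $\cT$, almost every $M\in\cP^n$ lies in $\Ext^k(\cT)$.
\item[(c)] If $\cP$ is locally characterized, then (b) holds with $\cT=\Core^k(\cP)$.
\end{itemize}
\end{thm}

Two problems are left open in~\cite{GHNN}. The first is whether $o(2^n)$ in (a) can be improved to $2^{(1-\eps)n}$. The second is whether the family describing the typical structure in (b) can always be chosen inside $\cP$. For families of the form $\Ext^k(\cT)$, this asks whether (c) holds for every hereditary property.

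\subsection*{Our results}
A set of points is \emph{$AG(d,q)$-free} if it contains no set $U\setminus Z$, where $U$ is a subspace of dimension $d+1$ and $Z$ is a hyperplane of $U$. For $d\ge1$, let $\alpha(n,d)$ be the largest density of an $AG(d,q)$-free subset of $PG(n-1,q)$. For fixed $d$ it is known to tend to zero, and to do so exponentially when $q\in\{2,3\}$ (see Theorem~\ref{t:alpha}). Our first result solves the first problem.

\begin{thm}\label{t:thin}
For a non-trivial hereditary property $\cT$ the following are equivalent:
\begin{itemize}
\item[(a)] $\cT$ is thin,
\item[(b)] there is $d\ge1$ such that, for every $n$, $|\cT^n|$ is at most the number of $AG(d,q)$-free subsets of $PG(n-1,q)$,
\item[(c)] $h(n,\cT)=o(q^n)$.
\end{itemize}
If $q\in\{2,3\}$, they are also equivalent to
\begin{itemize}
\item[(d)] $h(n,\cT)=O(q^{(1-\eps)n})$ for some $\eps>0$.
\end{itemize}
\end{thm}

The bound in (b) is attained, since the matroids with $AG(d,q)$-free support form a thin property. Our main theorem describes typical members of an arbitrary hereditary property in terms of its core. We omit the case $k=0$, in which the core is $\cP$ itself.

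\begin{thm}\label{t:main}
Let $\cP$ be a non-trivial hereditary property with $\chi_c(\cP)=k\ge1$. There is a function $r(n)\to\infty$ such that almost every $M\in\cP^n$ has a unique subspace $W$ of codimension $k$ with
\[
M[W]\in\Loc_{r(n)}(\Core^k(\cP)).
\]
One can take $r(n)=\log_q\log(1/\alpha(n,d))-k-3$ for some $d=d(\cP)$. If $q\in\{2,3\}$, one can take $r(n)=\log_q n-C$ for some $C=C(\cP)$.
\end{thm}

In particular, however we change the values of a typical $M$ outside $W$, every restriction of dimension at most $r(n)$ remains in $\cP$. For $q=2$ and constant $r$, the existence of $W$ follows from~\cite[Lemma 4.4]{GHNN}.

Throughout, $b_n=v_n-v_{n-k}$ is the number of points outside a subspace of codimension $k$, and $\binom{n}{k}_q$ is the number of such subspaces.

\begin{cor}\label{c:main}
Let $\cP$ be as in Theorem~\ref{t:main}.
\begin{itemize}
\item[(a)] For some thin $\cT$, almost every $M\in\cP^n$ lies in $\Ext^k(\cT)$.
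\item[(b)] $h(n,\cP)=b_n+o(q^n)$. If $q\in\{2,3\}$, then $h(n,\cP)=b_n+O(q^{(1-\eps)n})$ for some $\eps>0$.
\item[(c)] If $\cP$ or $\cK=\Core^k(\cP)$ is locally characterized, then almost every $M\in\cP^n$ lies in $\Ext^k(\cK)$, and $|\cP^n|=(1+o(1))\binom{n}{k}_q2^{b_n}|\cK^{n-k}|$.
\end{itemize}
\end{cor}

One might hope to replace $\Loc_{r(n)}(\Core^k(\cP))$ in Theorem~\ref{t:main} by the core. This is not possible. The logarithmic scale is optimal, and even the dependence of $C$ on $\cP$ is necessary.

\begin{thm}\label{t:sharp}
For every $q$, every $k\ge1$ and every $C$, there is a hereditary property $\cP$ with $\chi_c(\cP)=k$ such that almost no $M\in\cP^n$ lies in
$\Ext^k\bigl(\Loc_{\log_q n-C}(\Core^k(\cP))\bigr)$.
\end{thm}

For this $\cP$, every family $\Ext^k(\cT)\subseteq\cP$ contains a vanishing proportion of $\cP^n$, so the second problem has a negative answer. Theorems~\ref{t:main} and~\ref{t:sharp} together give an exact criterion.

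\begin{cor}\label{c:exact}
Let $q\in\{2,3\}$ and $k\ge1$. For a function $r:\mathbb{N}\to\mathbb{R}$ the following are equivalent:
\begin{itemize}
\item for every hereditary $\cP$ with $\chi_c(\cP)=k$, almost every $M\in\cP^n$ lies in the family $\Ext^k(\Loc_{r(n)}(\Core^k(\cP)))$,
\item $\log_q n-r(n)\to\infty$.
\end{itemize}
\end{cor}

The graph theorem of~\cite{ABBM} allows an exceptional set of $n^{1-\eps}$ vertices, so it is natural to ask whether exceptional points can restore Theorem~\ref{t:GHNN}(c) in general. Our last result shows that over prime fields $o(q^n)$ points suffice, and that no smaller bound does. The \emph{distance} between two matroids on the same space is the number of points at which they differ.

\begin{thm}\label{t:edit}
Let $k\ge1$.
\begin{itemize}
\item[(a)] If $q$ is prime and $\cP$ is hereditary with $\chi_c(\cP)=k$, then almost every $M\in\cP^n$ is within distance $o(q^n)$ of $\Ext^k(\Core^k(\cP))$.
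\item[(b)] For every $q$ and every positive function $\eps(n)\to0$, there is a hereditary $\cP$ with $\chi_c(\cP)=k$ such that, along an infinite sequence of $n$, almost no $M\in\cP^n$ is within distance $\eps(n)q^n$ of $\Ext^k(\Core^k(\cP))$.
\end{itemize}
\end{thm}

For $q\ge4$ we do not determine the best $r(n)$ in Theorem~\ref{t:main}. The assumption $q\in\{2,3\}$ enters our proofs only through the exponential decay of $\alpha(n,d)$, which is an open problem over general finite fields (see~\cite{FY}). For Theorem~\ref{t:thin}(d) this decay is also necessary, as there are at least $2^{\alpha(n,d)v_n}$ sets that are $AG(d,q)$-free.

Section~\ref{s:tools} collects the results that we quote. In Section~\ref{s:patterns} we study $k$-affine patterns and prove a stability theorem valid over every finite field. Theorems~\ref{t:thin} and~\ref{t:main} are proved in Section~\ref{s:entropy}, and Theorems~\ref{t:sharp} and~\ref{t:edit} in Section~\ref{s:cores}.

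\section{Tools}\label{s:tools}

Our proof of Theorem~\ref{t:main} begins with the scheme of~\cite{GHNN}: cover the property by few classes, apply stability to the large classes, and count extensions. We use hypergraph containers in place of higher order Fourier analysis. A shattering argument then takes us from constant $r$ to $r(n)$.

We first recall a Ramsey theorem and the multidimensional density Hales-Jewett theorem.

\begin{thm}[Graham, Leeb and Rothschild~\cite{GLR}]\label{t:ramsey}
For every $s$, each matroid of sufficiently large dimension has a constant restriction of dimension $s$.
\end{thm}

Let $\Lambda$ be a finite set. An \emph{$e$-dimensional combinatorial subspace} of $\Lambda^m$ is specified by disjoint non-empty sets $I_1,\dots,I_e$ of coordinates and by fixed values on the other coordinates. It consists of all words that take these fixed values and are constant on each $I_j$.

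\begin{thm}[Furstenberg and Katznelson~\cite{FK91}]\label{t:DHJ}
For all $\Lambda$, $e\ge0$ and $\eta>0$ there is $m$ such that every subset of $\Lambda^m$ of density at least $\eta$ contains an $e$-dimensional combinatorial subspace.
\end{thm}

The three parts of the next theorem are due to Furstenberg and Katznelson~\cite{FK85}, to Bonin and Qin~\cite[Lemma 21]{BQ}, and to Fox and Pham~\cite{FP}, who build on the cap set theorem~\cite{EG}. See also~\cite{FY}. The affine and projective versions of these statements are interchangeable, since by averaging a set of density $\alpha$ in $PG(n-1,q)$ has density at least $\alpha$ in the complement of some hyperplane.

\begin{thm}\label{t:alpha}
Fix $d\ge1$. Then $\alpha(n,d)\to0$ as $n\to\infty$. If $q=2$, then $\alpha(n,d)=O(2^{-n/2^{d-1}})$. If $q=3$, then $\alpha(n,d)=O(3^{-\eps n})$ for some $\eps=\eps(d)>0$.
\end{thm}

A family $\mc{F}\subseteq\{0,1\}^V$ \emph{shatters} $X\subseteq V$ if every function $X\to\{0,1\}$ extends to a member of $\mc{F}$. We use Pajor's form of the Sauer-Shelah lemma.

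\begin{thm}[\cite{Paj}]\label{t:pajor}
If $V$ is finite, then every $\mc{F}\subseteq\{0,1\}^V$ shatters at least $|\mc{F}|$ sets.
\end{thm}

The following is a special case of the projective removal lemma of Tidor and Zhao. It is needed only for Theorem~\ref{t:edit}(a).

\begin{thm}[\cite{TZ}]\label{t:TZ}
Let $q$ be prime, let $\cT$ be a non-trivial hereditary property and let $\eps>0$. There are $r$ and $n_0$ such that every member of $\Loc_r(\cT)$ of dimension $n\ge n_0$ is within distance $\eps q^n$ of $\cT$.
\end{thm}

Next we state the container theorem of Balogh, Morris and Samotij. (See also Saxton and Thomason~\cite{ST}.) For a hypergraph $H$, let $\Delta_j(H)$ be the largest number of edges containing a given set of $j$ vertices.

\begin{thm}[{\cite[Theorem 2.2]{BMS}}]\label{t:containers}
For all $\ell\in\mathbb{N}$ and $c,\delta>0$ there is $C$ satisfying the following. Let $H$ be an $\ell$-uniform hypergraph with at least one edge, and let $p\in(0,1)$ satisfy $\Delta_j(H)\le cp^{j-1}e(H)/v(H)$ for $1\le j\le\ell$. Then one can assign to each independent set $I$ a \emph{fingerprint} $S\subseteq I$ with $|S|\le Cp\,v(H)$ so that $I\subseteq S\cup f(S)$. Here the set $f(S)$ depends only on $S$, and it has fewer than $\delta v(H)$ vertices or spans fewer than $\delta e(H)$ edges.
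\end{thm}

We often use the bound $\binom{n}{k}_q\le q^{kn}$, and the estimate
\begin{equation}\label{e:binom}
\sum_{j\le\alpha m}\binom{m}{j}\le(e/\alpha)^{\alpha m}\le2^{2\sqrt\alpha\,m}\qquad(0<\alpha\le1).
\end{equation}

Following~\cite{GHNN}, a \emph{pattern} is a function $A:V(A)\to\{0,1,\star\}$ on a projective space. It is \emph{$k$-affine} if $A^{-1}(\star)$ is a subspace of codimension $k$. An \emph{$A$-instance} in a pattern or matroid $M$ is a linear injection $\phi:V(A)\to V(M)$ such that $M(\phi(x))=A(x)$ whenever $A(x)\ne\star$. If there is none, $M$ is \emph{$A$-free}. The class of matroids that are $N$-free for all $N\in\mc{N}$ is denoted by $\Forb(\mc{N})$.

For $X\subseteq V$ and $d\ge k$, let $\tau_{k,d}(X)$ be the probability that a uniformly random linear injection $PG(d-1,q)\to V$ maps the complement of a fixed subspace of codimension $k$ into $X$. This is the density of a Bose-Burton geometry in $X$.

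We end the section with our covering lemma. Encoding colourings as independent sets in this way is standard; see~\cite{FOU,ST}.

\begin{lem}\label{l:cover}
Let $B$ be a $k$-affine pattern of dimension $d$, where $k\ge2$, and let $0<\delta<1/4$. For large $n$, the $B$-free matroids on $V=PG(n-1,q)$ can be partitioned into $2^{o(q^n)}$ classes so that the members of each class agree outside some set $X$ with $\tau_{k,d}(X)\le\delta$.
\end{lem}

\begin{proof}
Let $H$ have vertex set $V\times\{0,1\}$, and let its edges be the sets $\{(\phi(x),B(x)):B(x)\ne\star\}$, where $\phi:V(B)\to V$ is a linear injection. Let $\ell$ be the size of the edges. The graph $I$ of a $B$-free matroid is an independent set in $H$.

The group $GL_n(\F_q)$ acts transitively on the edges and $2$-transitively on $V$, and each edge projects onto $\ell$ distinct points. Hence $\Delta_1(H)\le\ell e(H)/|V|$ and $\Delta_2(H)\le\ell^2e(H)/|V|^2$. So Theorem~\ref{t:containers} applies with $c=2\ell^2$ and $p=|V|^{-1/\ell}$.

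Partition the matroids according to their fingerprints. These have size $o(|V|)$, so there are $2^{o(q^n)}$ classes by~\eqref{e:binom}. Fix a class with fingerprint $S$. As $|I|=v(H)/2$, the set $f(S)$ has more than $\delta v(H)$ vertices, and so it spans fewer than $\delta e(H)$ edges. Let
\[
X=\{x\in V:(x,0),(x,1)\in f(S)\}.
\]
The inclusions $S\subseteq I\subseteq S\cup f(S)$ determine all values outside $X$. A uniformly random $\phi$ gives a uniformly random edge, and this edge lies in $f(S)$ whenever $\phi$ maps $B^{-1}(\{0,1\})$ into $X$. Thus $\tau_{k,d}(X)\le\delta$.
\end{proof}

\section{Stability and $k$-affine patterns}\label{s:patterns}

The first three statements of this section adapt~\cite[Section 3]{GHNN} to general $q$. Put $\lambda(s)=4^{-q^s}$.

\begin{lem}\label{l:extend}
Let $A$ be a $k$-affine pattern of dimension $s$, where $k\ge1$. Let $\dim(V)=n\ge s+k$, let $W\subset V$ have codimension $k$, and let $\psi:A^{-1}(\star)\to W$ be a linear injection. Let $B$ be the random pattern that equals $\star$ on $W$ and takes independent uniform values in $\{0,1\}$ on $V\setminus W$. Then $\psi$ fails to extend to an $A$-instance in $B$ with probability at most $2^{-\lambda(s)q^n}$.
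\end{lem}

\begin{proof}
Let $U$ be the image of $\psi$. Write $\wh W=\wh U\oplus K$ and $\wh V=\wh W\oplus L$, so that $\dim(K)=n-s\ge k=\dim(L)$. Identify $K$ with the field of order $q^{n-s}$, and fix a linear injection $\iota:L\to K$. For $a\in K$ let
\[
\wh U_a=\wh U\oplus\{y+a\,\iota(y):y\in L\}.
\]
Then $\dim(U_a)=s$, $U_a\cap W=U$, and $U_a\cap U_{a'}=U$ for $a\ne a'$. Extend $\psi$ to an isomorphism $V(A)\to U_a$ for each $a$. These maps are $A$-instances independently, each with probability at least $2^{-q^s}$. All of them fail with probability at most $\exp(-q^{n-s}2^{-q^s})\le2^{-\lambda(s)q^n}$.
\end{proof}

\begin{cor}\label{c:extend}
Let $\cP$ be hereditary, let $k\ge1$, and let $W$ have codimension $k$ in a space $V$ of dimension $n\ge r+2k$. A matroid on $W$ that is not in $\Loc_r(\Core^k(\cP))$ has at most $2^{b_n-\lambda(r+k)q^n}$ extensions to $V$ that lie in $\cP$.
\end{cor}

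\begin{proof}
The matroid has a restriction $N\notin\Core^k(\cP)$ with $\dim(N)\le r$. As $\cP$ is hereditary, $N$ has an extension $N'\notin\cP$ of dimension exactly $\dim(N)+k$. Replace the values of $N'$ on $V(N)$ by $\star$, and apply Lemma~\ref{l:extend} to the inclusion $V(N)\to W$.
\end{proof}

\begin{cor}\label{c:pattern}
If $\cP$ is a non-trivial hereditary property with $\chi_c(\cP)<k$, then there is a $k$-affine pattern $B$ with $\dim(B)>k$ such that all members of $\cP$ are $B$-free.
\end{cor}

\begin{proof}
For $i\in\{0,1\}$ choose $N_i\in\mc{M}(k,i)\setminus\cP$. After passing to extensions, we may assume that both have dimension $s$ and that $N_i$ is identically $i$ on a subspace $Z_i$ of codimension exactly $k$. Let $A_i$ be obtained from $N_i$ by placing $\star$ on $Z_i$.

Take $n$ large in Lemma~\ref{l:extend}. There are at most $2q^{ns}$ linear injections from $Z_0$ or $Z_1$ to $W$. By the union bound, for some $B$ every linear injection $Z_i\to W$ extends to an $A_i$-instance in $B$, for both values of $i$.

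Let $M$ be any matroid on $V$ that agrees with $B$ outside $W$. By Theorem~\ref{t:ramsey}, $M$ is identically $i$ on some $(s-k)$-dimensional subspace of $W$, for some $i$. Hence $M$ contains an $N_i$-instance, and $M\notin\cP$. It follows that no member of $\cP$ contains a $B$-instance.
\end{proof}

We now turn to stability. Geelen and Nelson~\cite{GN} proved an analogue of the Erd\H{o}s-Stone theorem over every finite field, using the density Hales-Jewett theorem. The stability version applied in~\cite{GHNN} is due to Liu, Luo, Nelson and Nomoto~\cite{LLNN} and concerns $q=2$. We prove it for all $q$.

\begin{thm}\label{t:stability}
For all $d>k\ge1$ and $\eps>0$ there is $\delta>0$ such that the following holds when $\dim(V)$ is large. If $X\subseteq V$ satisfies $|X|\ge(1-q^{-k}-\delta)|V|$ and $\tau_{k+1,d}(X)\le\delta$, then $|X\cap W|\le\eps|V|$ for some subspace $W$ of codimension $k$.
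\end{thm}

Let $\wh X$ be the set of non-zero vectors that span points of $X$, and let $\mu$ be the uniform probability measure on $\wh V$. A tuple of vectors is \emph{good} if all its non-trivial linear combinations lie in $\wh X$. Let $p_j(X)$ be the probability that a uniformly random $j$-tuple is good.

\begin{lem}\label{l:blowup}
For all $d>k\ge1$ and $\eta>0$ there is $\delta>0$ such that, when $n=\dim(V)$ is large, $\tau_{k+1,d}(X)\le\delta$ implies $p_{k+1}(X)\le\eta$.
\end{lem}

\begin{proof}
Suppose that $p_{k+1}(X)>\eta$, and regard $(k+1)$-tuples as linear maps $\F_q^{k+1}\to\wh V$. Let $\Lambda$ be the dual space of $\F_q^{k+1}$, let $e=d-k-1$, and let $m$ be given by Theorem~\ref{t:DHJ} for density $\eta/2$. Let $L$ be the number of $e$-dimensional combinatorial subspaces of $\Lambda^m$.

Choose a linear map $\phi_0:\F_q^{k+1}\to\wh V$ and vectors $w_1,\dots,w_m\in\wh V$ uniformly and independently. For each $\xi\in\Lambda^m$ the map
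\[
\phi_\xi(y)=\phi_0(y)+\sum_{i=1}^m\xi_i(y)w_i
\]
is uniformly distributed. So with probability at least $\eta/2$, the set of $\xi$ for which $\phi_\xi$ is good has density at least $\eta/2$. Hence there is a fixed combinatorial subspace all of whose words give good maps with probability at least $\eta/(2L)$.

Let $I_1,\dots,I_e$ be its sets of variable coordinates, and put $z_j=\sum_{i\in I_j}w_i$. Let $\phi=\phi_\xi$, where $\xi$ is the word of the subspace that vanishes on every $I_j$. Then $\phi,z_1,\dots,z_e$ are independent and uniform. If $y\ne0$, then $\zeta(y)$ takes every value in $\F_q$ as $\zeta$ ranges over $\Lambda$. Thus, on the event above,
\[
\phi(y)+c_1z_1+\dots+c_ez_e\in\wh X\qquad\text{for all }y\ne0\text{ and }c\in\F_q^e.
\]
The left side is a uniformly random linear function of $(y,c)\in\F_q^d$, and it fails to be injective with probability at most $q^{d-n}$. Therefore $\tau_{k+1,d}(X)\ge\eta/(2L)-q^{d-n}$, and we can take $\delta=\eta/(4L)$.
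\end{proof}

The next lemma is a robust form of the Bose-Burton theorem~\cite{BB}. Its last step is the familiar argument that a set which is almost closed under subtraction is close to a subgroup (compare~\cite{Fou}).

\begin{lem}\label{l:BB}
Let $k\ge1$, and let $\eta>0$ be sufficiently small in terms of $q$ and $k$. If $\mu(\wh X)\ge1-q^{-k}-\eta$ and $p_{k+1}(X)\le\eta$, then $\mu(H\cap\wh X)=O_{q,k}(\eta)$ for some subspace $H\subset\wh V$ of codimension $k$.
\end{lem}

\begin{proof}
The set $Y=\wh V\setminus\wh X$ contains $0$ and is closed under scalar multiplication. Let $\beta=\mu(Y)\le q^{-k}+\eta$, and put
\[
f(x)=\mu(Y\cap(Y+x)),\qquad\sigma=\E[f\cdot1_{\wh X}].
\]
If $(x_1,\dots,x_j)$ is good and spans $U$, then $(x_1,\dots,x_j,x)$ is good exactly when $x\notin Y+U$. For $j<k$ we have $\mu(Y+U)\le q^{k-1}\beta\le3/4$. So $p_k(X)\ge4^{-k}$, and a random $k$-tuple with any prescribed first entry in $\wh X$ is good with probability at least $4^{-k}$.

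For $j=k$ the set $Y+U$ is a union of $q^k$ translates of $Y$, two of which are $Y$ and $Y+x_1$. Thus $\mu(Y+U)\le q^k\beta-f(x_1)$. Averaging over $k$-tuples gives
\[
\eta\ge p_{k+1}(X)\ge p_k(X)(1-q^k\beta)+4^{-k}\sigma.
\]
Since $1-q^k\beta\ge-q^k\eta$, it follows that $\sigma=O(\eta)$ and $\beta=q^{-k}+O(\eta)$.

Let $\rho(x)=\beta-f(x)=\frac12\mu(Y\triangle(Y+x))$. This function is subadditive and invariant under multiplication by non-zero scalars. As $\E f=\beta^2$, we have $\E[\rho\cdot1_Y]=\sigma$. Define
\[
G=\{x:\rho(x)\le\beta/8\},\qquad H=\{x:\rho(x)\le\beta/2\}.
\]
By Markov's inequality, $\mu(Y\setminus G)\le8\sigma/\beta<\beta/4$. For $x\in H$ we therefore have
\[
\mu(G\cap(G+x))\ge f(x)-2\mu(Y\setminus G)>0.
\]
So every $x\in H$ is a difference of two elements of $G$, and satisfies $\rho(x)\le\beta/4$. It follows that $H$ is closed under addition, and hence is a subspace.

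Finally, $\rho>\beta/2$ on $Y\setminus H$, and $f\ge\beta/2$ on $H\setminus Y=H\cap\wh X$. Each of these sets thus has measure at most $2\sigma/\beta=O(\eta)$. In particular $\mu(H)=q^{-k}+O(\eta)$, which forces $H$ to have codimension $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stability}]
Choose $\eta$ small in terms of $q$, $k$ and $\eps$, and let $\delta\le\eta/2$ satisfy Lemma~\ref{l:blowup}. When $\dim(V)$ is large, $X$ satisfies the hypotheses of Lemma~\ref{l:BB}. Take $W$ with $\wh W=H$. Then $|X\cap W|\le2\mu(H\cap\wh X)|V|\le\eps|V|$.
\end{proof}

\section{Entropy and proofs of the structure theorems}\label{s:entropy}

Shattering has been used to bound the entropy of hereditary properties of graphs~\cite{ABBM} and of relational structures~\cite{Ter}. Here it gives Theorem~\ref{t:thin} directly.

\begin{proof}[Proof of Theorem~\ref{t:thin}]
\textbf{(a) $\Rightarrow$ (b):} By Corollary~\ref{c:pattern}, the members of $\cT$ are $A$-free for some $1$-affine pattern $A$ of dimension $d+1\ge2$. If $\cT^n$ shattered a copy of $AG(d,q)$, then some member of $\cT^n$ would contain an $A$-instance. So every set shattered by $\cT^n$ is $AG(d,q)$-free, and Theorem~\ref{t:pajor} gives (b).

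\textbf{(b) $\Rightarrow$ (c), (d):} By~\eqref{e:binom} we have $h(n,\cT)\le2\sqrt{\alpha(n,d)}\,q^n$. Now apply Theorem~\ref{t:alpha}.

\textbf{(d) $\Rightarrow$ (c) $\Rightarrow$ (a):} The first implication is clear. For the second, a property containing $\mc{M}(1,i)$ has entropy at least $q^{n-1}$.
\end{proof}

For $q=2$ this proof gives an explicit exponent. If the members of $\cT$ are $A$-free for a $1$-affine pattern $A$ of dimension $d+1$, then $h(n,\cT)=O(n2^{(1-2^{1-d})n})$.

If $\chi_c(\cP)=k$, then $|\cP^n|\ge2^{b_n}$. We may therefore discard any family of $o(2^{b_n})$ matroids, and the next two lemmas provide such families. The first one extends~\cite[Lemma 4.4]{GHNN} to all $q$.

\begin{lem}\label{l:fixed}
Let $\cP$ be hereditary with $\chi_c(\cP)=k\ge1$, let $r\ge0$ be fixed, and let $\cT=\Loc_r(\Core^k(\cP))$. Then $|\cP^n\setminus\Ext^k(\cT)|\le2^{b_n-\Omega(q^n)}$.
\end{lem}

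\begin{proof}
By Corollary~\ref{c:pattern}, the members of $\cP$ are $B$-free for some $(k+1)$-affine pattern $B$. Let $d=\dim(B)$ and $\eps=\lambda(r+k)/2$, and let $\delta<1/4$ satisfy Theorem~\ref{t:stability}. Lemma~\ref{l:cover} gives $2^{o(q^n)}$ classes, so it suffices to prove the bound within one class. Let $X$ be the set associated with the class.

If $|X|<(1-q^{-k}-\delta)v_n$, then the class has at most $2^{|X|}\le2^{b_n-\delta v_n}$ members. Otherwise $|X\cap W|\le\eps q^n$ for some $W$ of codimension $k$, and there are at most $2^{\eps q^n}$ possibilities for $M[W]$. If $M\notin\Ext^k(\cT)$, then $M[W]\notin\cT$. By Corollary~\ref{c:extend}, each such restriction has at most $2^{b_n-2\eps q^n}$ extensions in $\cP^n$. So the class contributes at most $2^{b_n-\eps q^n}$ matroids.
\end{proof}

\begin{lem}\label{l:unique}
Let $k\ge1$, and let $\mc{S}$ be a property with $|\mc{S}^n|\le2^{o(q^n)}$. At most $2^{b_n-\Omega(q^n)}$ matroids $M$ on $PG(n-1,q)$ have distinct subspaces $W,W'$ of codimension $k$ with $M[W],M[W']\in\mc{S}$.
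\end{lem}

\begin{proof}
As $|W'\setminus W|\ge q^{n-k-1}$, there are at most $q^{2kn}|\mc{S}^{n-k}|^2\,2^{b_n-q^{n-k-1}}$ such matroids.
\end{proof}

\begin{lem}\label{l:core}
If $\cP$ is hereditary with $\chi_c(\cP)=k$, then $\Loc_{r_0}(\Core^k(\cP))$ is thin for some $r_0$.
\end{lem}

\begin{proof}
The core contains $\mc{M}(0,0)$ or $\mc{M}(0,1)$. Since $\Ext^k(\mc{M}(1,i))=\mc{M}(k+1,i)\not\subseteq\cP$, it omits some $N_i\in\mc{M}(1,i)$ for each $i\in\{0,1\}$. Take $r_0=\max\{\dim(N_0),\dim(N_1)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\cK=\Core^k(\cP)$, and let $\cT=\Loc_{r_0}(\cK)$ be thin. By Theorem~\ref{t:thin} and Lemmas~\ref{l:fixed} and~\ref{l:unique}, almost every $M\in\cP^n$ has exactly one subspace $W$ of codimension $k$ with $M[W]\in\cT$.

Let $d$ satisfy Theorem~\ref{t:thin}(b) for $\cT$. Write $\alpha=\alpha(n,d)$ and $r=\log_q\log(1/\alpha)-k-3$. We have $q^{-n}\le\alpha=o(1)$, so $r\to\infty$ and $r=O(\log n)$. The number of $AG(d,q)$-free sets does not decrease with the dimension, so~\eqref{e:binom} gives $h(n-k,\cT)\le2\sqrt\alpha\,q^n$. Moreover $q^{r+k}\le\frac18\log(1/\alpha)$, and so $\lambda(r+k)\ge\alpha^{1/4}$.

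By Corollary~\ref{c:extend}, the number of $M\in\cP^n$ such that $M[W]\in\cT\setminus\Loc_r(\cK)$ for some $W$ of codimension $k$ is at most
\[
q^{kn}\cdot2^{2\sqrt\alpha\,q^n}\cdot2^{b_n-\alpha^{1/4}q^n}\le2^{b_n-q^{3n/4}/2}
\]
for large $n$. This proves that almost every $M$ has the required subspace. It is unique because $\Loc_r(\cK)\subseteq\cT$ once $r\ge r_0$.

The same conclusion follows for any smaller function that tends to infinity. If $q\in\{2,3\}$, then $\log(1/\alpha)=\Omega(n)$ by Theorem~\ref{t:alpha}, so $\log_qn-C$ is such a function for some $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Part (a) holds with $\cT$ as in the last proof. It gives
\[
b_n\le h(n,\cP)\le b_n+h(n-k,\cT)+O(n),
\]
so (b) follows from Theorem~\ref{t:thin}.

For (c), suppose first that $\cP=\Loc_r(\cP)$. If $N\notin\cK$, then $N$ has an extension $M$ of dimension at most $\dim(N)+k$ such that $M[U]\notin\cP$ for some $U$ with $\dim(U)\le r$. Then $N[U\cap V(N)]\notin\cK$. So under either hypothesis $\cK=\Loc_r(\cK)$ for some $r$, and Lemma~\ref{l:fixed} gives the first claim. There are exactly $\binom nk_q2^{b_n}|\cK^{n-k}|$ pairs $(M,W)$ with $M\in\cP^n$, $W$ of codimension $k$ and $M[W]\in\cK$. By Lemma~\ref{l:unique}, only $o(2^{b_n})$ of these pairs involve a matroid that occurs in more than one pair. The formula for $|\cP^n|$ follows.
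\end{proof}

\section{Prescribed cores and proofs of sharpness}\label{s:cores}

Both of our constructions start with $\Ext^k(\cT)$ for a thin property $\cT$. We remove chosen matroids from the core by forbidding just one extension of each. The following lemma lets us control where these extensions can occur.

\begin{lem}\label{l:plus}
Let $\cT$ be thin and let $k\ge1$. There is $s_0\ge1$ such that every matroid $N$ with $\dim(N)\ge s_0$ has an extension $N^+$ of dimension $\dim(N)+k$ satisfying $N^+[Z]\notin\cT$ for every subspace $Z\ne V(N)$ of codimension at most $k$.
\end{lem}

\begin{proof}
Let $s=\dim(N)$, and choose the extension uniformly at random. As $\cT$ is hereditary, it suffices to consider $Z$ of codimension exactly $k$. Then $|Z\setminus V(N)|\ge q^{s-1}$. So the probability of failure is at most $q^{k(s+k)}|\cT^s|2^{-q^{s-1}}$, which tends to zero by Theorem~\ref{t:thin}.
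\end{proof}

Let $\mc{N}$ be a set of pairwise non-isomorphic matroids of dimension at least $s_0$. Fix $N^+$ for each $N\in\mc{N}$, and define the hereditary property
\[
\cP(\cT,\mc{N})=\Ext^k(\cT)\cap\Forb(\{N^+:N\in\mc{N}\}).
\]

\begin{lem}\label{l:prescribe}
Suppose that $\cT\cap\Forb(\mc{N})$ contains all identically zero matroids, and let $\cP=\cP(\cT,\mc{N})$.
\begin{itemize}
\item[(a)] If $M[W]\in\cT$, where $W$ has codimension at most $k$, then for $N\in\mc{N}$ every $N^+$-instance $\phi$ in $M$ satisfies $\phi^{-1}(W)=V(N)$.
\item[(b)] $\chi_c(\cP)=k$.
\item[(c)] $\Core^k(\cP)$ and $\cT\cap\Forb(\mc{N})$ have the same members of dimension at least $s_0$.
\end{itemize}
\end{lem}

\begin{proof}
The subspace $Z=\phi^{-1}(W)$ has codimension at most $k$ and $N^+[Z]\in\cT$. This gives (a).

By (a) we have $\Ext^k(\cT\cap\Forb(\mc{N}))\subseteq\cP$. This proves one inclusion in (c), and shows that $\mc{M}(k,0)\subseteq\cP$. Since $\cP\subseteq\Ext^k(\cT)$, we have $h(n,\cP)\le b_n+o(q^n)$. The entropy of $\mc{M}(k+1,i)$ is at least $b_n+q^{n-k-1}$, so (b) follows.

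No $N\in\mc{N}$ is in the core, as $N^+\notin\cP$. Hence the core is contained in $\Forb(\mc{N})$. Finally, if $N\notin\cT$ and $\dim(N)\ge s_0$, then Lemma~\ref{l:plus} gives an extension $N^+\notin\Ext^k(\cT)$, so $N$ is not in the core.
\end{proof}

In the first construction, a member of $\cT$ may have a large support only if it contains a certain small matroid, which we exclude from the core. The entropy gained from the larger support exceeds the cost of avoiding the forbidden extension.

A \emph{frame} in an $s$-dimensional space is a set of $s+1$ points, any $s$ of which are linearly independent. A proper subspace $U$ contains at most $\dim(U)$ points of a frame.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We may assume that $C$ is a positive integer. Put
\[
r(n)=\lfloor\log_qn\rfloor-C,\qquad\gamma=\frac{q^{-C-1}}{3\log q},\qquad t=\lceil4/\gamma\rceil,\qquad w(n)=q^{(1-\gamma)n},
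\]
and fix $\theta$ with $q^{-\gamma}<\theta<1$. The choice of $\gamma$ ensures that
\begin{equation}\label{e:gamma}
2^{-q^{r(n)}}\le q^{-3\gamma n}.
\end{equation}

\textbf{The property.} Among $t$ independent random frames in dimension $s$, some two intersect with probability at most $t^2(s+1)^2/v_s$. So for all $s\ge s_1$, say, there is a matroid $N_s$ of dimension $s$ whose support is a union of $t$ disjoint frames. It satisfies
\begin{equation}\label{e:Ns}
|N_s|=t(s+1),\qquad|N_s[U]|\le t\dim(U)\quad\text{for every proper subspace }U.
\end{equation}
Choose $n_0$ so that $r(s)\ge s_1$ and $t(s+1)\le\theta w(s)$ for all $s\ge n_0$. Let $\cT$ consist of the matroids $M$ such that, for every subspace $U$ of dimension $s\ge n_0$,
\begin{itemize}
\item $|M[U]|\le2w(s)$, and
\item if $|M[U]|>\theta w(s)$, then $M[U]$ contains an $N_{r(s)}$-instance.
\end{itemize}
This property is hereditary and contains the zero matroids. Its entropy is $o(q^n)$ by~\eqref{e:binom}, so it is thin. Let $s_0\ge s_1$ satisfy Lemma~\ref{l:plus}, and let $\cP=\cP(\cT,\{N_s:s\ge s_0\})$. By Lemma~\ref{l:prescribe}, $\chi_c(\cP)=k$.

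From now on $n$ is large, $V=PG(n+k-1,q)$, $r=r(n)$ and $b=b_{n+k}$.

\textbf{Choosing $M[W]$.} Fix subspaces $U_0\subset W\subset V$ of dimensions $r$ and $n$, and place a copy of $N_r$ on $U_0$. For a set $X\subseteq W\setminus U_0$ of size $\lfloor w(n)\rfloor$, let $M_X$ be the matroid on $W$ obtained by adding $X$ to the support of this copy. Call $X$ \emph{spread} if
\begin{itemize}
\item[(i)] $|X\cap U|\le tj$ whenever $U_0\subseteq U\subseteq W$ and $\dim(U)=r+j$ with $j\le\gamma n/3$, and
\item[(ii)] $|X\cap U|\le\theta w(s)-t(r+1)$ whenever $U\subset W$ and $\dim(U)=s$ with $\gamma n/3<s<n$.
\end{itemize}
We claim that a uniformly random $X$ is spread with probability $1-o(1)$. Any $i$ given points all lie in $X$ with probability at most $p^i$, where $p=q^{1-\gamma n}$. Condition (i) is trivial for $j=0$. For $j\ge1$ there are at most $q^{nj}$ choices of $U$, and each has $|U|p\le q^{-\gamma n/2}$. So (i) fails with probability at most
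\[
\sum_{j\ge1}q^{nj}q^{-\gamma ntj/2}\le\sum_{j\ge1}q^{-nj}=o(1).
\]
In (ii), the variable $|X\cap U|$ is hypergeometric, with mean at most
\[
(1+o(1))q^{s-n}w(n)\le(q^{-\gamma}+o(1))w(s).
\]
By the Chernoff bound, (ii) fails for a given $U$ with probability $\exp(-\Omega(w(s)))$. As $w(s)$ is exponential in $n$ and $W$ has at most $q^{n^2}$ subspaces, the claim follows.

Let $X$ be spread, and let $U\subset W$ have dimension $s\le\gamma n/3$. Put $j=s-\dim(U\cap U_0)$. Applying (i) to the span of $U$ and $U_0$ gives $|X\cap U|\le tj$. Together with~\eqref{e:Ns}, this yields
\begin{equation}\label{e:small}
|M_X[U]|\le t(s+1),\qquad\text{and}\qquad|M_X[U]|\le ts\quad\text{unless }U_0\subseteq U.
\end{equation}
By~\eqref{e:small} and (ii), every proper subspace of $W$ of dimension $s\ge n_0$ contains at most $\theta w(s)$ points of the support. Also $|M_X|\le2w(n)$, and $M_X$ contains an $N_r$-instance. Thus $M_X\in\cT$.

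Moreover, every $N_s$-instance in $M_X$ with $s\le\gamma n/3$ has image $U_0$, and in particular $s=r$. Indeed, the image contains $U_0$ by~\eqref{e:small}, and~\eqref{e:Ns} shows that the containment cannot be proper.

\textbf{Choosing the extension.} Fix a spread $X$, and extend $M_X$ to a matroid $M$ on $V$ uniformly at random. Let $N'$ be the restriction of $N_r^+$ to some $(r+1)$-dimensional subspace containing $V(N_r)$. The sets $\langle U_0,x\rangle\setminus U_0$, for $x\in V\setminus W$, partition $V\setminus W$ into \emph{cells} of size $q^r$. A cell is \emph{bad} if $M[\langle U_0,x\rangle]$ is isomorphic to $N'$. Cells are bad independently, and by~\eqref{e:gamma} each is bad with probability at most
\[
q^{(r+1)^2}2^{-q^r}\le q^{-2\gamma n}.
\]
So the event $E$ that no cell is bad has probability at least $(1-q^{-2\gamma n})^{q^{n+k}}=2^{-o(w(n))}$.

By Lemma~\ref{l:prescribe}(a), an $N_s^+$-instance $\phi$ in $M$ satisfies $\phi^{-1}(W)=V(N_s)$, and so it restricts to an $N_s$-instance in $M_X$. If $s\le\gamma n/3$, then $s=r$ and $\phi(V(N_r))=U_0$, which produces a bad cell. On $E$ there are therefore no such instances.

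Now let $\gamma n/3<s\le n$, and fix a linear injection $\phi:V(N_s^+)\to V$ with $\phi^{-1}(W)=V(N_s)$. For $\phi$ to be an instance, $M$ must take prescribed values at $q^s$ or more points of $V\setminus W$. These points meet at least $q^{s-r}$ cells. Conditionally on $E$ the cells remain independent, and a given point takes a given value with probability at most $2/3$. So $\phi$ is an instance with conditional probability at most $(2/3)^{q^{s-r}}$. There are at most $nq^{(n+k)^2}$ choices of $s$ and $\phi$, and hence $\Pr[M\in\cP\mid E]=1-o(1)$.

Summing over all spread sets $X$, we obtain
\begin{equation}\label{e:lower}
h(n+k,\cP)\ge b+\log\binom{v_n-v_r}{\lfloor w(n)\rfloor}-o(w(n))=b+(1+o(1))\,\gamma nw(n)\log q.
\end{equation}

\textbf{Comparison with the core.} Suppose that $M\in\cP^{n+k}$ has a subspace $W'$ of codimension $k$ with $M[W']\in\Loc_r(\Core^k(\cP))$. By Lemma~\ref{l:core}, $M[W']$ lies in a thin property $\cT'$ that does not depend on $n$. By the definition of $\cP$, there is also a subspace $W''$ of codimension $k$ with $M[W'']\in\cT$.

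By Lemma~\ref{l:unique}, applied to $\cT\cup\cT'$, the case $W'\ne W''$ accounts for at most $2^b$ matroids. If $W'=W''$, then $M[W']$ lies in $\cT$ and is $N_r$-free by Lemma~\ref{l:prescribe}(c). Hence $|M[W']|\le\theta w(n)$. By~\eqref{e:binom}, the logarithm of the total number of such $M$ is at most
\[
b+(\theta+o(1))\,\gamma nw(n)\log q.
\]
By~\eqref{e:lower}, these matroids form a vanishing proportion of $\cP^{n+k}$. Since $r\le\log_q(n+k)-C$, the theorem follows.
\end{proof}

The second construction uses blow-ups of frames in a rapidly growing sequence of dimensions. Alon and Shapira~\cite{AS} used blow-ups in a similar way to obtain graph properties that are arbitrarily hard to test.

Let $\pi:\wh W\to\F_q^m$ be linear and let $J\subseteq PG(m-1,q)$. The \emph{pull-back} $\pi^{-1}(J)$ is the set of points of $W$ that $\pi$ maps onto points of $J$.

\begin{lem}\label{l:far}
Let $\dim(W)=n$ and $m\ge4$. Let $Y\subseteq W$ be the pull-back of a frame under a surjection $\pi:\wh W\to\F_q^m$, and let $Y'\subseteq W$ be a pull-back of an independent set under any linear map. Then $|Y\triangle Y'|\ge q^{n-m-3}$.
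\end{lem}

\begin{proof}
We first show that a frame in dimension $m$ is not a pull-back of an independent set. This is clear for an injective map. Otherwise let $z$ be a non-zero vector in the kernel. Let $x$ span a point of the frame, and let $y\notin\langle x,z\rangle$ span another. Then $x$, $x+z$, $y$ and $y+z$ span four distinct points of the frame that are linearly dependent, contrary to $m\ge4$.

Now let $U\subseteq W$ be a uniformly random subspace of dimension $m$. With probability at least $\prod_{j\ge1}(1-q^{-j})>1/4$, the map $\pi$ is bijective on $\wh U$. In that case $Y\cap U$ is a frame of $U$, so it differs from $Y'\cap U$. Hence $|Y\triangle Y'|\,v_m/v_n\ge1/4$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:edit}]
For (a), take $W$ from Theorem~\ref{t:main}. As $r(n)\to\infty$, Theorem~\ref{t:TZ} shows that $M[W]$ is within distance $o(q^n)$ of $\Core^k(\cP)$.

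For (b), set $n_0=3$. For $i\ge1$ let $m_i=n_{i-1}+1$, and let $n_i>m_i$ be sufficiently large in terms of $m_i$, $k$ and the function $\eps$. We define two kinds of matroids, both with support of the form $X\triangle\pi^{-1}(J)$.
\begin{itemize}
\item In $\mc{G}$, the sets $X$ and $J$ are independent and $\pi$ is any linear map.
\item In $\mc{F}_i$, the dimension is $n_i$, the map $\pi$ is onto $\F_q^{m_i}$, the set $J$ is a frame, and $X$ consists of $n_i^2$ points, any $m_i$ of which are independent.
\end{itemize}
The property $\mc{G}$ is hereditary. We may always replace the target of $\pi$ by its image, so $h(n,\mc{G})=O(n^2)$. If the set $X$ for $\mc{F}_i$ is chosen one point at a time, then at most $(qn_i^2)^{m_i}$ points are excluded at each step. Thus $h(n_i,\mc{F}_i)\ge n_i^3/2$. By Lemma~\ref{l:far} and the choice of $n_i$, the distance between any member of $\mc{F}_i$ and any member of $\mc{G}$ on the same space is at least
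\begin{equation}\label{e:far}
q^{n_i-m_i-3}-n_i^2-n_i>\eps(n_i+k)q^{n_i+k}.
\end{equation}
In particular, $\mc{F}_i$ and $\mc{G}$ are disjoint.

Let $\cT$ consist of $\mc{G}$ and of all restrictions of members of $\bigcup_i\mc{F}_i$. A restriction of a member of $\mc{F}_i$ to a subspace of dimension less than $m_i$ lies in $\mc{G}$. Therefore
\begin{equation}\label{e:level}
\cT^{n_i}=\mc{F}_i^{n_i}\cup\mc{G}^{n_i},
\end{equation}
and no member of $\mc{F}_i$ has a restriction in $\mc{F}_j$ with $j<i$.

Every member of $\cT^n$ has support $X\triangle Y$, where $Y$ is one of $2^{O(n^2)}$ pull-backs and any four or fewer points of $X$ are independent. The pairwise sums of vectors representing the points of $X$ are distinct, so $|X|=O(q^{n/2})$. Hence $h(n,\cT)=o(q^n)$, and $\cT$ is thin. Take $s_0$ from Lemma~\ref{l:plus}. Let $\mc{N}$ contain one matroid from each isomorphism class in each $\mc{F}_i$ with $n_i\ge s_0$, and let $\cP=\cP(\cT,\mc{N})$. The zero matroids lie in $\mc{G}$, so Lemma~\ref{l:prescribe} applies and $\chi_c(\cP)=k$.

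Let $n=n_i$ with $i$ large, and write $b=b_{n+k}$. Fix a subspace $W\subset PG(n+k-1,q)$ of codimension $k$ and a matroid $M'\in\mc{F}_i$ on $W$. By Lemma~\ref{l:prescribe}(a), an extension of $M'$ to the whole space lies in $\cP$ unless it is isomorphic to $N^+$, where $N$ is the member of $\mc{N}$ isomorphic to $M'$. This excludes at most $q^{(n+k)^2}$ of the $2^b$ extensions. So
\[
h(n+k,\cP)\ge b+n^3/2-1.
\]

By~\eqref{e:level} and Lemma~\ref{l:prescribe}(c), every $n$-dimensional member of $\Core^k(\cP)$ lies in $\mc{G}$. Let $\mc{S}$ consist of the matroids that, for some $j\ge1$, have dimension $n_j$ and are within distance $\eps(n_j+k)q^{n_j+k}$ of $\mc{G}$. Then $|\mc{S}^n|\le2^{o(q^n)}$ by~\eqref{e:binom}, and $\mc{S}^n\cap\cT\subseteq\mc{G}$ by~\eqref{e:far} and~\eqref{e:level}.

Suppose that $M\in\cP^{n+k}$ is within distance $\eps(n+k)q^{n+k}$ of $\Ext^k(\Core^k(\cP))$. Then $M[W']\in\mc{S}$ and $M[W'']\in\cT$ for some subspaces $W',W''$ of codimension $k$. By Lemma~\ref{l:unique}, the case $W'\ne W''$ accounts for at most $2^b$ matroids. If $W'=W''$, then $M[W']\in\mc{G}$, and this accounts for at most $2^{b+O(n^2)}$ matroids. Both numbers are $o(|\cP^{n+k}|)$, so (b) holds along the sequence $n_i+k$.
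\end{proof}

\end{document}
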